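\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{ex}{\begin{exa}}{\hfill$\triangle$\end{exa}}
\newtheorem{rema}[thm]{Remark}
\newenvironment{rem}{\begin{rema}}{\hfill$\triangle$\end{rema}}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Com}{\mathbb C}
\newcommand{\Sa}{\mathfrak S}
\newcommand{\sli}{\mathfrak{sl}}

\begin{document}

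\begin{center}
{\Large\bf A SHARP BOGOMOLOV INEQUALITY AND THE CLASSIFICATION\\[4pt]
OF SEMISTABLE HIGGS SHEAVES ON CALABI-YAU MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small
\begin{quote}{\sc Abstract.}
We classify, in every rank, the Higgs fields carried by semistable sheaves on a simply connected Calabi-Yau manifold $X$. When $X$ is irreducible we deduce a sharp strengthening of Bogomolov's inequality: the discriminant of a semistable Higgs sheaf is at least $c_2(X)$ times the Dynkin index of its Higgs field. For holonomy $SU(n)$ we determine the cases of equality, and the least rank and discriminant compatible with a given order of nilpotency. An inequality of the same form, with a constant independent of the rank, is proved on every smooth projective variety whose cotangent bundle is not pseudoeffective.
\end{quote}}

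\bigskip
\section{Introduction}

On a simply connected Calabi-Yau manifold $X$ a polystable Higgs bundle has zero Higgs field \cite{BBGL}, while a semistable one need not. The basic example is Simpson's system
$$\Sa=\Ol_X\oplus T_X,\qquad \phi_v(f,w)=(0,fv),$$
where $\phi_v$ is the contraction of the Higgs field with a tangent vector $v$. Bruzzo, Lanza and Lo Giudice \cite{BLL} began the classification of these objects. They showed that the Higgs field is always nilpotent. For holonomy $SU(n)$ they proved that it vanishes in rank 2, and in rank 3 if $n\ge3$; they also described rank 3 on K3 surfaces, and obtained partial results in rank 4.

Here we treat all ranks and dimensions. The main numerical consequence is that the size of the Higgs field is bounded by the discriminant
$$\Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2,\qquad r=\rk E.$$
The size is measured as follows. The \emph{index} of a nilpotent endomorphism $N$, with Jordan blocks of sizes $d_1,d_2,\dots$, is
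$$\ind N=\sum_{k\ge1}k\,\rk N^k=\sum_j\frac{d_j^3-d_j}{6}.$$
This is the Dynkin index of the associated representation of $\sli_2$. For a nilpotent Higgs field we set $\ind\phi=\ind\phi_v$, where $v$ is a general tangent vector. So $\ind\phi$ is a positive integer unless $\phi=0$.

\begin{thm}\label{main}
Let $X$ be a simply connected Calabi-Yau manifold of dimension $n\ge2$, with holonomy $SU(n)$ or $Sp(n/2)$, and let $\omega$ be a K\"ahler class. Every semistable Higgs sheaf $(E,\phi)$ on $X$ satisfies
\begin{equation}\label{eq:main}
\Delta(E)\cdot\omega^{n-2}\ \ge\ \ind(\phi)\ c_2(X)\cdot\omega^{n-2}.
\end{equation}
Equality holds for all Schur powers $S^\lambda\Sa$. If the holonomy is $SU(n)$, equality holds if and only if
\begin{enumerate}
\item[(i)] the quotients of a Jordan-H\"older filtration of the sheaf $E$ are locally free outside a subset of codimension at least $3$, and
\item[(ii)] the split form of $(E,\phi)$ is $L\otimes\bigoplus_jS^{\lambda_j}\Sa$, for a line bundle $L$ and some partitions $\lambda_j$.
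\end{enumerate}
\end{thm}

The split form (Definition \ref{split}) is obtained by splitting the extensions in the sheaf $E$ while keeping the Higgs field unchanged on a general fibre. A version of \eqref{eq:main} for products is given in Theorem \ref{product}.

Bogomolov's inequality for Higgs bundles \cite{S88} is \eqref{eq:main} with zero on the right. As $c_2(X)\cdot\omega^{n-2}>0$, Theorem \ref{main} improves on it whenever $\phi\ne0$. The low rank vanishing results of \cite{BLL} are contained in the case $\ell=1$ of the next statement.

\begin{thm}\label{order}
In the setting of Theorem \ref{main}, assume that the holonomy is $SU(n)$ and that $\phi^\ell\neq0$. Then
$$\rk E\ge\binom{n+\ell}{n},\qquad
\Delta(E)\cdot\omega^{n-2}\ge\binom{n+\ell+1}{n+2}\,c_2(X)\cdot\omega^{n-2}.$$
Both bounds are attained by $\Sym^\ell\Sa$.
\end{thm}

The classification is given in section \ref{sec:class}, after some preparation in section \ref{sec:hol}. Let $G$ be the complexified holonomy group of $X$. We show that a general fibre $E_x$ of a semistable Higgs sheaf is a representation of the affine group $G\ltimes T_xX$, in which the translations act through the Higgs field. The Higgs fields on a given semistable reflexive sheaf are then found by linear algebra on one fibre (Theorem \ref{class}). We obtain a unique normal form when the underlying sheaf is polystable, and an explicit description in all ranks less than $2n$. The classification is relative to ordinary semistable sheaves, which we take as given.

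The action of $G$ on $E_x$ bounds the discriminant from below. In section \ref{sec:rep} we compare this action with that of the translations, and Theorems \ref{main} and \ref{order} follow in section \ref{sec:CY}. In section \ref{sec:general} we show, by a different method, that the phenomenon is not confined to special holonomy.

\begin{thm}\label{general}
Let $(X,H)$ be a smooth polarized variety of dimension $n\ge2$ whose cotangent bundle is not pseudoeffective. There is a constant $\varepsilon=\varepsilon(X,H)>0$ such that every semistable Higgs sheaf $(E,\phi)$ on $X$, of any rank, has nilpotent Higgs field and satisfies
$$\Delta(E)\cdot H^{n-2}\ \ge\ \varepsilon\,\ind\phi .$$
\end{thm}

This applies to many varieties of general type, since it covers all smooth $n$-dimensional subvarieties of $\mathbb P^N$ with $N<2n$.

One motivation of \cite{BLL} was the conjecture that a Higgs bundle which is semistable on every curve has vanishing discriminant. The Calabi-Yau case is treated in \cite{BC}, and the general conjecture has been disproved by Huang \cite{Hu}. Our results concern arbitrary discriminant and use no hypothesis on curves.

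Several of our tools come from earlier work. Tannakian groups of stable and semistable sheaves were studied by Verbitsky \cite{Ve}, Balaji and Koll\'ar \cite{BK}, Balaji and Parameswaran \cite{BP}, and Biswas \cite{Bi}; the category used in section \ref{sec:hol} is a variant of theirs. Representations of the special affine group, including those restricted from $SL_{n+1}$, are studied in \cite{BBB,Ca}. The proof of Theorem \ref{general} makes quantitative an idea that is familiar when $\Delta=0$: invariant subsheaves have nonpositive degree, and this forces positivity of the cotangent bundle \cite{Zu,BKT}. Filtrations defined by $\phi_v$ on the projectivized tangent bundle were used in \cite{KM}.

We end with our conventions. A Calabi-Yau manifold is a compact connected K\"ahler manifold with $c_1=0$. A simply connected one is \emph{irreducible} if its holonomy is $SU(n)$ or $Sp(n/2)$. Slopes $\mu$ are taken with respect to a K\"ahler class $\omega$, which is $c_1(H)$ in section \ref{sec:general}, and we write
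$$\delta(E)=\Delta(E)\cdot\omega^{n-2}.$$
All representations are complex and finite-dimensional.

\begin{defin}
A Higgs sheaf $(E,\phi)$ consists of a torsion-free coherent sheaf $E$ and a morphism $\phi\colon E\to E\otimes\Omega^1_X$ whose contractions $\phi_v$ commute with each other. It is semistable (stable) if $\mu(F)\le\mu(E)$ (respectively, $\mu(F)<\mu(E)$) for all $\phi$-invariant subsheaves $F$ with $0<\rk F<\rk E$.
\end{defin}

\bigskip
\section{Semistable sheaves and holonomy}\label{sec:hol}

For the moment $X$ is any compact connected K\"ahler manifold of dimension $n\ge2$. We use two consequences of the work of Bando and Siu \cite{BS}. The reflexive hull of the tensor product of two polystable reflexive sheaves is polystable. A stable reflexive sheaf $F$ has $\delta(F)\ge0$, with equality only if $F$ is locally free and projectively flat.

Suppose that $E$ has a filtration with torsion-free quotients $Q_j$, of rank $r_j$ and slope $\mu(E)$. Additivity of the Chern character gives
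\begin{equation}\label{eq:add}
\delta(E)=\sum_j\delta(Q_j)+\frac12\sum_jr_j\|\eta_j\|^2,\qquad \eta_j=\frac{c_1(Q_j)}{r_j}-\frac{c_1(E)}{\rk E}.
\end{equation}
Here $\|\eta\|^2=-\eta^2\cdot\omega^{n-2}$, which is positive definite on primitive real $(1,1)$-classes by the Hodge index theorem. Moreover $\delta(Q)\ge\delta(Q^{\vee\vee})$ for $Q$ torsion-free, with equality if and only if $Q$ is locally free outside a subset of codimension at least 3.

\begin{defin}
A reflexive sheaf $E$ is \emph{regular} at a point $x\in X$ if it has a filtration whose quotients are torsion-free, stable of slope $\mu(E)$, and locally free at $x$.
\end{defin}

A semistable reflexive sheaf is regular outside an analytic subset of codimension at least 2. We regard the zero sheaf as regular of every slope.

\begin{lemma}\label{regular}
Let $E$ and $E'$ be regular at $x$.
\begin{enumerate}
\item[(i)] If $F\subset E$ is reflexive and $\mu(F)=\mu(E)$, then $E/F$ is torsion-free and locally free at $x$, and $F$ and $(E/F)^{\vee\vee}$ are regular at $x$.
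\item[(ii)] The sheaves $E^\vee$ and $(E\otimes E')^{\vee\vee}$ are regular at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $E$ is semistable, $F$ agrees with its saturation in codimension 1. Being reflexive, $F$ is saturated. We use induction on the length of the filtration. Let $E_1$ be its first term. Then $\bar E=(E/E_1)^{\vee\vee}$ is regular at $x$, has a shorter filtration, and equals $E/E_1$ near $x$. The sheaf $F\cap E_1$ is saturated in $E_1$, and has slope $\mu(E)$ if it is nonzero. So it is $E_1$ or $0$.

In the first case we apply the induction hypothesis to $(F/E_1)^{\vee\vee}\subset\bar E$; this sheaf equals $F/E_1$ near $x$, because $F/E_1$ is saturated in $E/E_1$. In the second case we apply it to $F\subset\bar E$, and use the exact sequence
$$0\to E_1\to E/F\to (E/E_1)/F\to0.$$

(ii) Outside a subset of codimension at least 2 which does not contain $x$, the given filtrations are filtrations by subbundles. Take there the dual and the tensor product filtrations, and saturate. For the dual the quotients are stable. For the tensor product their reflexive hulls are polystable and locally free at $x$. The stable summands of these are then locally free at $x$, and we refine the filtration accordingly.
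\end{proof}

Let $\mathcal C_x$ be the category of finite direct sums $\bigoplus_\mu E_\mu$, with $E_\mu$ regular at $x$ of slope $\mu$; morphisms are required to preserve the grading by slope. The kernel and image of a morphism between semistable sheaves of slope $\mu$ are zero or have slope $\mu$. So by Lemma \ref{regular} the category $\mathcal C_x$ is abelian, cokernels being reflexive hulls of the usual ones, and every morphism has constant rank near $x$. With the reflexive tensor product it is a rigid tensor category, on which $E\mapsto E_x$ (the fibre at $x$) is an exact faithful tensor functor.

By Tannaka duality \cite[II, Theorem 2.11]{DMOS}, this functor identifies $\mathcal C_x$ with the category of representations of a pro-algebraic group $\Pi$. Stable sheaves correspond to irreducible representations. The semisimplification of $E_x$ corresponds to $\gr(E)^{\vee\vee}$, where $\gr(E)$ is the graded sheaf of a Jordan-H\"older filtration.

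From now until the end of section \ref{sec:CY}, $X$ is a simply connected Calabi-Yau manifold, with the Ricci-flat metric in the class $\omega$. By the decomposition theorem \cite{Be} it is a product of irreducible ones. Accordingly $T_X=\bigoplus T_i$ and $V:=T_xX=\bigoplus V_i$. The complexified holonomy group is $G=\prod G_i$, where $G_i$ is $SL(V_i)$ or $Sp(V_i)$. The bundles $T_i$ are stable of degree zero, and $\delta(T_i)=c_2(T_i)\cdot\omega^{n-2}>0$. For a representation $W$ of $G$ we denote by $W(T_X)$ the associated holomorphic bundle.

\begin{prop}\label{levi}
The image of $\Pi$ in $GL(V)$ is $G$. There is a decomposition
$$\Pi=U\rtimes(G\times\Pi'),$$
with $U$ pro-unipotent and $\Pi'$ pro-reductive, for which $\Pi\to G$ is the projection. It is unique up to conjugation by $U$.
\end{prop}

\begin{proof}
The image of $\Pi$ is reductive, as $T_X$ is polystable. Its invariants in $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$ are the values at $x$ of the holomorphic tensor fields. By Bochner's principle these are the parallel tensors, so the invariants are those of $G$. A reductive subgroup of $GL(V)$ is determined by its tensor invariants \cite[I, Proposition 3.1]{DMOS}, whence the first claim.

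By the Levi decomposition for pro-algebraic groups \cite{HM}, $\Pi=U\rtimes R$, where $R$ is pro-reductive and unique up to conjugation by $U$. The group $U$ maps trivially to $G$. Let $R_\alpha$ be an algebraic quotient of $R$ through which $R\to G$ factors. The kernel of $\operatorname{Lie}R_\alpha\to\operatorname{Lie}G$ has a unique complementary ideal, because $\operatorname{Lie}G$ is semisimple. The corresponding connected subgroup is normal in $R_\alpha$ and maps to $G$ by an isogeny. As $G$ is simply connected, this is an isomorphism. Hence $R_\alpha=G\times\ker(R_\alpha\to G)$. By uniqueness these decompositions are compatible, and we pass to the limit.
\end{proof}

We fix such a decomposition, so that $G$ acts on $E_x$ for every $E$ in $\mathcal C_x$. Call a stable reflexive sheaf $F$ \emph{neutral} if $F\otimes W(T_X)$ is stable for every irreducible representation $W$ of $G$. Line bundles are neutral.

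\begin{cor}\label{factor}
Every stable reflexive sheaf on $X$ is isomorphic to $F\otimes W(T_X)$, with $F$ neutral and $W$ irreducible. Both $F$ and $W$ are unique up to isomorphism.
\end{cor}

\begin{proof}
Choose $x$ where the sheaves involved are locally free. An irreducible representation of $\Pi$ is, uniquely, the tensor product of irreducible representations of $\Pi'$ and of $G$. Since $W\otimes W^\vee$ is reducible for nontrivial $W$, a stable sheaf is neutral exactly when $G$ acts trivially on its fibre.
\end{proof}

Let $e_i\in\operatorname{Lie}G_i$ be a nilpotent element having rank one on $V_i$. All such elements are conjugate under $G_i$; they are the long root vectors. For a representation $M$ of $G$ we write $\ind(e_i|M)$ for the index of $e_i$ acting on $M$.

\begin{prop}\label{disc}
Let $E$ be a semistable torsion-free sheaf, and let $x$ be a general point. Then
$$\delta(E)\ge\sum_i\ind(e_i|E_x)\,\delta(T_i).$$
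Equality holds if and only if $\gr(E)$ is locally free outside a subset of codimension at least $3$, and $\gr(E)^{\vee\vee}\simeq L\otimes W(T_X)$ for a line bundle $L$ and a representation $W$ of $G$.
\end{prop}

\begin{proof}
The trace form of a representation $W$ of $G$ is a linear combination of the trace forms of the $V_i$. Let $h_i$ be the semisimple element of an $\sli_2$-triple containing $e_i$. Since $\tr_Wh_i^2=2\ind(e_i|W)$ and $\tr_{V_i}h_i^2=2$, the coefficients are the numbers $\ind(e_i|W)$. By Chern-Weil theory,
$$\delta(W(T_X))=\sum_i\ind(e_i|W)\,\delta(T_i).$$
Let $Q_j$ be the Jordan-H\"older quotients of $E$, and write $Q_j^{\vee\vee}=F_j\otimes W_j(T_X)$ as in Corollary \ref{factor}. Then
$$\delta(Q_j)\ge\delta(Q_j^{\vee\vee})=\dim W_j\cdot\delta(F_j)+\rk F_j\cdot\delta(W_j(T_X)).$$
As a representation of $G$, the fibre $E_x$ is $\bigoplus_jW_j^{\oplus\rk F_j}$. The inequality now follows from \eqref{eq:add} and $\delta(F_j)\ge0$.

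Equality means that $\delta(Q_j)=\delta(Q_j^{\vee\vee})$, $\delta(F_j)=0$ and $\eta_j=0$ for all $j$. On the simply connected manifold $X$ a stable projectively flat bundle has rank one, and a line bundle is determined by its real Chern class. So the last two conditions say that all $F_j$ are isomorphic to one line bundle.
\end{proof}

\bigskip
\section{Classification of semistable Higgs sheaves}\label{sec:class}

A Higgs sheaf $(E,\phi)$ on $X$ is semistable if and only if the sheaf $E$ is semistable \cite[Proposition 3.1]{BLL}. Indeed, if $F\subset E$ is the maximal destabilizing subsheaf, the morphism $F\otimes T_X\to E/F$ vanishes for reasons of slope, so that $F$ is invariant. Moreover $\phi$ extends to $E^{\vee\vee}$. Thus the torsion-free semistable Higgs sheaves are the invariant subsheaves of the reflexive ones with quotient supported in codimension at least 2, and it is enough to classify the latter.

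\subsection{Classification in arbitrary rank}
The group $\Pi$ acts on the additive group $V$ through $G$. We set $A=G\ltimes V$.

\begin{thm}\label{class}
Let $E$ be a semistable reflexive sheaf which is regular at $x$. Evaluation at $x$ gives a bijection between the Higgs fields on $E$ and the extensions of the representation $E_x$ of $\Pi$ to $\Pi\ltimes V$, a vector $v$ acting by $\exp\phi_v$. Morphisms between such Higgs sheaves of the same slope correspond to morphisms of representations. In particular $\phi$ is nilpotent, and $E_x$ is a representation of $A$.

If $X$ is irreducible, the Jordan type of $\phi_v$ is the same for all nonzero tangent vectors $v$ at all points where $E$ is regular.
\end{thm}

\begin{proof}
A morphism $\phi\colon E\to E\otimes\Omega^1_X$ lies in $\mathcal C_x$. So it is the same as a $\Pi$-equivariant linear map $V\to\End E_x$. Also $\phi\wedge\phi$ is a morphism of $\mathcal C_x$, and it vanishes if and only if it vanishes at $x$. The polynomials $v\mapsto\tr\phi_v^k$, for $k\geq1$, are invariant under $G$. Since $G$ has a dense orbit in $V$ they vanish, and $\phi_v$ is nilpotent. An equivariant linear family of commuting nilpotent endomorphisms is the same as an extension of the representation to $\Pi\ltimes V$. The claim on morphisms follows from the faithfulness of the fibre functor.

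If $X$ is irreducible, $G$ is transitive on $V\setminus\{0\}$, so the Jordan type does not depend on $v\in V\setminus\{0\}$. Let $E$ be regular at a second point $y$. The fibres at $x$ and $y$ give two fibre functors on the Tannakian subcategory generated by $E$ and $T_X$. Their isomorphisms form a torsor under an algebraic group over $\Com$ \cite[II, Theorem 3.2]{DMOS}, so an isomorphism exists. It carries $\phi$ at $x$ to $\phi$ at $y$.
\end{proof}

A representation $M$ of $A$ defines a Higgs field on the bundle $M(T_X)$. For example, $\Sa$ comes from the standard representation $V\oplus\Com$ of the affine group.

\begin{cor}\label{normal}
The reflexive Higgs sheaves on $X$ whose underlying sheaf is polystable are exactly the direct sums
$$\bigoplus_jF_j\otimes M_j(T_X).$$
Here the $F_j$ are pairwise nonisomorphic neutral sheaves of the same slope, with zero Higgs field, and the $M_j$ are nonzero representations of $A$. The pairs $(F_j,M_j)$ are unique up to isomorphism and order.
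\end{cor}

\begin{proof}
The underlying sheaf is polystable if and only if $U$ acts trivially on its fibre. The quotient of $\Pi\ltimes V$ by $U$ is $\Pi'\times A$, and we decompose the fibre into isotypic components for $\Pi'$.
\end{proof}

\begin{defin}\label{split}
Let $(E,\phi)$ be a semistable Higgs sheaf and $x$ a general point. Restrict the representation $E_x$ of $\Pi\ltimes V$ to $\Pi'\times A$, and extend it back by letting $U$ act trivially. The resulting reflexive Higgs sheaf is the \emph{split form} of $(E,\phi)$.
\end{defin}

Up to isomorphism the split form does not depend on the choices, by the uniqueness in Proposition \ref{levi} and the isomorphism of fibre functors used above. Its underlying sheaf is $\gr(E)^{\vee\vee}$, and its Higgs field has the same Jordan type as $\phi$. It should be distinguished from the graded object of $(E,\phi)$ as a Higgs sheaf, whose Higgs field is zero \cite{BLL}.

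\subsection{Classification in rank less than $2n$}
Let $E$ be a semistable reflexive sheaf and $L$ a line bundle of the same slope. Given nonzero morphisms $a\colon E\to L$ and $b\colon L\otimes T_X\to E$, we have $a\circ b=0$ because $H^0(X,\Omega^1_X)=0$. Therefore
\begin{equation}\label{eq:ab}
\phi_v(s)=b(a(s)\otimes v)
\end{equation}
is a nonzero Higgs field on $E$.

\begin{thm}\label{low}
Let $X$ be irreducible, and let $(E,\phi)$ be a reflexive semistable Higgs sheaf with $\phi\ne0$. Then $\rk E\ge n+1$. If $\rk E<2n$, either $(E,\phi)$ or its dual is of the form \eqref{eq:ab}. If $\rk E=n+1$, the morphisms $a$ and $b$ give an exact sequence
$$0\to L\otimes T_X\to E'\to L\otimes\mathcal I_Z\to0,$$
where $E'$ is $E$ or $E^\vee$, and $Z$ is empty or of codimension at least $2$.
\end{thm}

\begin{proof}
We may assume $\rk E<2n$. The map $V\otimes E_x\to E_x$ is nonzero and $G$-equivariant, so $G$ acts nontrivially on $E_x$. A nontrivial representation of $G$ has dimension at least $n$. Hence $E_x=W\oplus W_0$, with $W$ irreducible and nontrivial, and $W_0$ trivial. The centre of $G$ acts nontrivially on $V$, so $\phi_v$ has no components $W\to W$ or $W_0\to W_0$.

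A nonzero component $W_0\to W$ requires $W\simeq V$, and has the form $u\mapsto a(u)v$ with $a\in W_0^\vee$. A nonzero component $W\to W_0$ requires $W\simeq V^\vee$, and has the form $w\mapsto w(v)u_0$ with $u_0\in W_0$. Suppose that both occur. Then $V\simeq V^\vee$ through a symplectic form $\sigma$, and
$$\phi_v\phi_{v'}(u)=a(u)\,\sigma(v',v)\,u_0\qquad\text{for }u\in W_0.$$
This is not symmetric in $v$ and $v'$, a contradiction.

After dualizing if necessary, only the first component occurs. Extend $a$ by zero on $W$. Then $\ker a=\bigcap_v\ker\phi_v$ is $\Pi$-invariant, and the quotient of $E_x$ by it corresponds to a line bundle $L$ of slope $\mu(E)$. The morphism $E\otimes T_X\to E$ factors through $L\otimes T_X$, which gives \eqref{eq:ab}. As $L\otimes T_X$ is stable, $b$ embeds it in $\ker a$, so $\rk E\ge n+1$. If the rank is $n+1$, then $L\otimes T_X=\ker a$ by Lemma \ref{regular}(i).
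\end{proof}

For $n=2$ the two alternatives are the cases $\rk\ker\phi=2$ and $\rk\ker\phi=1$ of \cite[\S4]{BLL}.

\bigskip
\section{Jordan types of translations}\label{sec:rep}

In this section $V=\Com^n$ with $n\ge2$, the group $G$ is $SL(V)$ or $Sp(V)$, and $M$ is a representation of $A=G\ltimes V$. We denote by $\phi_v$ the action of $v\in V\subset\operatorname{Lie}A$, and by $e\in\operatorname{Lie}G$ a nilpotent element of rank one on $V$.

\begin{prop}\label{dominance}
For all $v\in V$ and $k\ge1$ one has $\rk(\phi_v^k|M)\le\rk(e^k|M)$. Hence $\ind(\phi_v|M)\le\ind(e|M)$, with equality if and only if $\phi_v$ and $e$ have the same Jordan type on $M$.
\end{prop}

\begin{proof}
Let $v\ne0$. After conjugating $e$, we can find $w\in V$ with $ew=v$. Then $[e,\phi_w]=\phi_v$ and $[\phi_v,\phi_w]=0$, so that
\begin{equation}\label{eq:conj}
\exp(-\phi_w/z)\,(ze)\,\exp(\phi_w/z)=\phi_v+ze\qquad\text{for }z\in\Com^*.
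\end{equation}
Thus $\rk(\phi_v+ze)^k=\rk e^k$ for $z\ne0$. The rank can only drop at $z=0$.
\end{proof}

In the rest of the section $G=SL(V)$. We embed $A$ in $SL_{n+1}$ by its standard representation. In terms of elementary matrices $e_{ij}$, its Lie algebra $\mathfrak a$ is spanned by $\sli_n$ and the translations $\theta_i=e_{i,n+1}$, $1\le i\le n$.

\begin{lemma}\label{rigid}
For every representation $W$ of $\sli_{n+1}$ one has $H^1(\mathfrak a,W)=0$.
\end{lemma}

\begin{proof}
By the Hochschild-Serre spectral sequence and Whitehead's lemmas, $H^1(\mathfrak a,W)=H^1(V,W)^{\sli_n}$. Here $V$ is the nilradical of the maximal parabolic subalgebra attached to the last simple root $\alpha_n$. Let $W$ be irreducible, with highest weight $\lambda=\sum a_i\varpi_i$ in terms of fundamental weights. By Kostant's theorem \cite{Kos}, $H^1(V,W)$ is the irreducible module of the Levi subalgebra with highest weight $\lambda-(a_n+1)\alpha_n$. The coefficient of $\varpi_{n-1}$ in this weight is $a_{n-1}+a_n+1>0$. So there are no $\sli_n$-invariants.
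\end{proof}

\begin{thm}\label{extend}
Let $v\neq0$. Then $\ind(\phi_v|M)=\ind(e|M)$ if and only if $M$ is the restriction of a representation of $SL_{n+1}$.
\end{thm}

\begin{proof}
The condition is sufficient, as $v$ and $e$ are conjugate in $\sli_{n+1}$. Conversely, assume equality. We shall degenerate the representation $\rho\colon\mathfrak a\to\End M$ to one which extends, and then use Lemma \ref{rigid}. Set $N=\rho(\theta_n)$. If $N=0$, then $e$ acts by zero and $M$ is trivial, so we assume $N\ne0$.

\smallskip
\emph{Step 1: an adapted $\sli_2$-triple.} The subgroup $G_0=S(GL_{n-1}\times GL_1)$ of $G$ acts on $N$ by a character $\chi$. Choose any $\sli_2$-triple $(N,h',N')$ in $\End M$. Let $h$ be the $G_0$-invariant component of $h'$, and $Z$ the $\chi^{-1}$-isotypic component of $N'$. Then $[h,N]=2N$ and $[N,Z]=h$. By Morozov's lemma there is a unique $N^-$ such that $(N,h,N^-)$ is an $\sli_2$-triple. By uniqueness, $G_0$ acts on $N^-$ by $\chi^{-1}$.

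Let $t=e_{nn}-\frac1n\sum_{i\le n}e_{ii}\in\operatorname{Lie}G_0$, and set $s=h-\rho(t)$. This is a semisimple endomorphism with rational eigenvalues, and it commutes with $G_0$. By the $s$-weights of an endomorphism we mean the eigenvalues of $\ad s$ that occur in it, and likewise for $h$.

\smallskip
\emph{Step 2: the weights.} Let $j<n$. We have $[t,e_{jn}]=-e_{jn}$ and $[t,e_{nj}]=e_{nj}$. Since $[e_{jn},\theta_n]=\theta_j$ commutes with $\theta_n$, the endomorphism $\rho(e_{jn})$ is killed by $(\ad N)^2$. So its $h$-weights are at least $-1$, and its $s$-weights are nonnegative.

The endomorphism $\rho(e_{nj})$ commutes with $N$. By \eqref{eq:conj} and the equality of Jordan types, the whole line $N+\Com\rho(e_{nj})$ lies in the conjugacy class of $N$. Hence $\rho(e_{nj})$ lies in the tangent space to that class, which is the image of $\ad N$. An element of both the kernel and the image of $\ad N$ has $h$-weights at least $1$. So the $s$-weights of $\rho(e_{nj})$ are nonnegative too.

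Thus all of $\rho(\sli_n)$ has nonnegative $s$-weights. Moreover $N$ has the single $s$-weight $\kappa=(n+1)/n$, and $\rho(\theta_j)=[\rho(e_{jn}),N]$ has $s$-weights at least $\kappa$. For $\tau>0$ define a representation of $\mathfrak a$ by
$$\rho_\tau(a)=\tau^s\rho(a)\tau^{-s}\quad(a\in\sli_n),\qquad
\rho_\tau(\theta_i)=\tau^{-\kappa}\,\tau^s\rho(\theta_i)\tau^{-s}.$$
As $\tau\to0$ it converges to a representation $\rho_0$. This agrees with $\rho$ on $\operatorname{Lie}G_0$ and on $\theta_n$, and $s$ commutes with $\rho_0(\sli_n)$.

\smallskip
\emph{Step 3: $\rho_0$ extends.} For $i<n$ let $x_i$, $y_i$, $h_i$ be the images under $\rho_0$ of $e_{i,i+1}$, $e_{i+1,i}$, $e_{ii}-e_{i+1,i+1}$. Set $(x_n,h_n,y_n)=(N,h,N^-)$. Since $h_n=\rho_0(t)+s$, Steps 1 and 2 show that the $h_i$ commute, and that they act on the $x_j$ and $y_j$ according to the Cartan matrix of $\sli_{n+1}$.

It remains to check that $[x_n,y_i]=[x_i,y_n]=0$ for $i<n$. The first relation holds in $\mathfrak a$. The second holds for $i\le n-2$, because $N^-$ commutes with $\sli_{n-1}$. Finally $x_{n-1}$ has $h$-weight exactly $-1$ and is killed by $(\ad N)^2$, so it is a lowest weight vector, and $[x_{n-1},y_n]=0$.

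In a finite-dimensional representation Serre's remaining relations follow from these by the theory of $\sli_2$. So we have a representation of $\sli_{n+1}$. It restricts to $\rho_0$, since $\sli_n$ and $\theta_n$ generate $\mathfrak a$.

\smallskip
\emph{Step 4: $\rho\simeq\rho_0$.} By Lemma \ref{rigid}, $H^1(\mathfrak a,\End M)=0$ for the action $\rho_0$. This implies that all representations sufficiently close to $\rho_0$ are isomorphic to it \cite{NR}. Hence $\rho_\tau\simeq\rho_0$ for small $\tau$. Now $\rho_\tau$ is conjugate to the composition of $\rho$ with the automorphism of $\mathfrak a$ that multiplies $V$ by $\tau^{-\kappa}$. That automorphism is induced by a diagonal element of $SL_{n+1}$, so it preserves the isomorphism class of $\rho_0$. Therefore $\rho\simeq\rho_0$.
\end{proof}

For the next result we recall that, by Pieri's rule, $\Sym(V)\otimes S^\lambda V$ is the direct sum of the $S^\nu V$ with $\nu/\lambda$ a horizontal strip, each taken once. We use the following fact, which goes back to Olver (see \cite[\S1]{SW}): if $S^\nu V$ and $S^{\nu'}V$ are two of these summands and $\nu\subset\nu'$, the $\Sym(V)$-submodule generated by $S^\nu V$ contains $S^{\nu'}V$.

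\begin{prop}\label{length}
If $\phi_v^\ell\ne0$ on $M$ for some $v$, then
$$\rk(e^k|M)\ge\binom{n+\ell-k}{n}\qquad\text{for }0\le k\le\ell.$$
\end{prop}

\begin{proof}
Choose an irreducible $G$-submodule $S^\lambda V\subset M$ on which $\phi_v^\ell$ is nonzero. Filter the $\Sym(V)$-module it generates by the powers of the ideal generated by $V$. The associated graded module is a graded $G$-equivariant quotient of $\Sym(V)\otimes S^\lambda V$, and it is nonzero in degree $\ell$. So it contains a summand $S^{\lambda+a}V$, where $a=(a_1,\dots,a_n)$ satisfies $a_i\geq0$, $\sum a_i=\ell$ and $\lambda_i\ge\lambda_{i+1}+a_{i+1}$. By the fact just recalled, the $G$-module $M$ contains
\begin{equation}\label{eq:box}
\bigoplus_{0\le b_i\le a_i}S^{\lambda+b}V.
\end{equation}

Let $W_a$ be the irreducible representation of $SL_{n+1}$ with highest weight $\sum a_i\varpi_i$. By the branching rule, its restriction to $G$ is the sum \eqref{eq:box} with $\lambda$ replaced by the partition $\lambda'_i=a_{i+1}+\dots+a_n$. The difference $\lambda-\lambda'$ is a dominant weight.

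The direct sum of the irreducible representations of a semisimple group is an integral domain under the Cartan product, and the Lie algebra acts on it by derivations. Take $e=e_{12}$. Multiplication by a highest weight vector of weight $\lambda-\lambda'$ is an injection $S^{\lambda'+b}V\to S^{\lambda+b}V$ which commutes with $e$. Hence $\rk(e^k|M)\ge\rk(e^k|W_a)$.

We now use the same ring for $SL_{n+1}$. There $e$ is a locally nilpotent derivation, so the degree $\deg f=\max\{m: e^mf\ne0\}$ is additive on products. Each fundamental representation contains an element of degree one. Choose $a'$ with $0\le a'_i\le a_i$ and $\sum a'_i=k$, and let $g\in W_{a'}$ be a product of $k$ such elements. The map $f\mapsto e^k(fg)$ is injective on $W_{a-a'}$. Thus $\rk(e^k|W_a)\ge\dim W_{a-a'}$.

Set $m=\ell-k$. By Weyl's formula, $\dim W_c$ is a product of positive affine functions of $c$. Its logarithm is therefore concave on the simplex $c_i\geq0$, $\sum c_i=m$, and its minimum there is attained at a vertex. At a vertex, $W_c$ is the degree $m$ part of the homogeneous coordinate ring of a Grassmannian of dimension at least $n$. This ring contains $n+1$ algebraically independent linear forms, so $\dim W_c\ge\binom{n+m}{n}$.
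\end{proof}

\bigskip
\section{The inequality for Calabi-Yau manifolds}\label{sec:CY}

Let again $X$ be any simply connected Calabi-Yau manifold, with $T_X=\bigoplus T_i$. We write $\phi_i\colon E\to E\otimes T_i^\vee$ for the components of a Higgs field.

\begin{thm}\label{product}
Every semistable Higgs sheaf $(E,\phi)$ on $X$ satisfies
$$\Delta(E)\cdot\omega^{n-2}\ \ge\ \sum_i\ind(\phi_i)\ c_2(T_i)\cdot\omega^{n-2}.$$
\end{thm}

\begin{proof}
Let $x$ be a general point. By Theorem \ref{class}, the fibre $E_x$ is a representation of each group $G_i\ltimes V_i$. Propositions \ref{disc} and \ref{dominance} give
\begin{equation}\label{eq:chain}
\delta(E)\ge\sum_i\ind(e_i|E_x)\,\delta(T_i)\ge\sum_i\ind(\phi_i)\,\delta(T_i),
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is Theorem \ref{product} with one factor. The Higgs bundle $S^\lambda\Sa$ is $M(T_X)$ for $M=S^\lambda\Com^{n+1}$. On this module $e$ and $\phi_v$ are conjugate, so both inequalities in \eqref{eq:chain} are equalities.

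Let the holonomy be $SU(n)$. By Proposition \ref{disc} and Corollary \ref{normal}, the first inequality in \eqref{eq:chain} is an equality if and only if condition (i) holds and the split form is $L\otimes M(T_X)$, where $M$ is the representation $E_x$ of $A$. Since $\delta(T_X)>0$, Theorem \ref{extend} shows that the second is an equality if and only if $M$ is a direct sum of Schur powers of $\Com^{n+1}$. Together these are conditions (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Apply Proposition \ref{length} to a general fibre $E_x$. The case $k=0$ is the bound on the rank. The other cases give
$$\ind(e|E_x)\ge\sum_{k=1}^\ell k\binom{n+\ell-k}{n}=\binom{n+\ell+1}{n+2},$$
and we conclude by Proposition \ref{disc}. On $\Sym^\ell\Com^{n+1}$ both $e^k$ and $\phi_v^k$ have rank $\binom{n+\ell-k}{n}$. So $\Sym^\ell\Sa$ has $\phi^\ell\neq0$ and attains both bounds.
\end{proof}

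On a K3 surface, for $c_1=0$, there are no further numerical conditions.

\begin{cor}
Let $S$ be a K3 surface with any K\"ahler class, and let $\ell\ge1$. There is a semistable Higgs sheaf on $S$ of rank $r$ with $c_1=0$, $c_2=c$ and $\phi^\ell\ne0$ if and only if
$$r\ge\binom{\ell+2}{2}\qquad\text{and}\qquad c\ge\ell(\ell+1)(\ell+2)(\ell+3).$$
\end{cor}

\begin{proof}
As $c_2(S)=24$, the conditions are those of Theorem \ref{order}. Conversely, start with $\Sym^\ell\Sa=\bigoplus_{k\le\ell}\Sym^kT_S$. Replacing the summand $\Ol_S$ by the ideal sheaf of a finite set gives a Higgs subsheaf, and raises $c_2$ by the number of points. Adding a trivial bundle with zero Higgs field raises the rank.
\end{proof}

\begin{ex}
The condition $\phi\wedge\phi=0$ is needed in Theorem \ref{main}. On a K3 surface $S$ with symplectic form $\sigma$, take $E=\Ol_S\oplus T_S\oplus\Ol_S$ and $\phi_v(f,w,g)=(0,fv,\sigma(v,w))$. Then $E$ is polystable and $\ind\phi=2$, while $\Delta(E)=24$. Here the $\phi_v$ do not commute.
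\end{ex}

\bigskip
\section{The inequality when the cotangent bundle is not pseudoeffective}\label{sec:general}

Let $(X,H)$ be a smooth polarized variety of dimension $n\geq2$, and $\omega$ a K\"ahler form in the class $c_1(H)$. Let $p\colon P\to X$ be the bundle of lines in $T_X$, with tautological subbundle $\Ol_P(-1)\subset p^*T_X$. The bundle $\Omega^1_X$ is called pseudoeffective if $\Ol_P(1)$ is. We assume that it is not.

By Lamari's criterion \cite[Lemme 3.3]{La}, a line bundle on a compact complex manifold is pseudoeffective if and only if it has nonnegative degree for every Gauduchon metric. So there is a smooth positive $(2n-2,2n-2)$-form $\gamma$ on $P$ with $\partial\bar\partial\gamma=0$ such that, writing $\deg_\gamma F=\int_Pc_1(F)\wedge\gamma$,
$$\deg_\gamma\Ol_P(1)=-1.$$
Effective divisors have nonnegative $\gamma$-degree. For a torsion-free sheaf $E$ on $X$ we set $\mu_\gamma(E)=\deg_\gamma(p^*E)/\rk E$.

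Let $(E,\phi)$ be a Higgs sheaf. An \emph{invariant filtration} is a finite increasing filtration $W=(W_k)_{k\in\mathbb Z}$ of $p^*E$ with $\phi(W_k)\subset W_k\otimes p^*\Omega^1_X$. Let $r_k$ and $d_k$ be the rank and the $\gamma$-degree of $W_k/W_{k-1}$. We define $|W|^2=\sum_kk^2r_k$ and
$$w(W)=\sum_kk\,\bigl(d_k-r_k\,\mu_\gamma(E)\bigr)=-\sum_k\bigl(\deg_\gamma W_k-\mu_\gamma(E)\rk W_k\bigr).$$

\begin{lemma}\label{estimate}
There is a constant $C>0$, depending only on $X$, $\omega$ and $\gamma$, such that for every semistable Higgs sheaf $(E,\phi)$ and every invariant filtration $W$,
$$w(W)\ge-C\,|W|\,\delta(E)^{1/2}.$$
\end{lemma}

\begin{proof}
Suppose first that $(E,\phi)$ is stable, of rank $r$. Passing to $E^{\vee\vee}$ and saturating the filtration preserves $|W|$, and increases neither $\delta(E)$ nor $w(W)$. So we may assume that $E$ is reflexive and the $W_k$ are saturated.

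Choose a birational morphism $\pi\colon X'\to X$, with $X'$ smooth and projective, which is an isomorphism where $E$ is locally free, and such that $E'=\pi^*E/\mathrm{torsion}$ is locally free. The bundle $E'$ inherits a Higgs field. Let $\eta$ be a K\"ahler form on $X'$ and set $\omega_t=\pi^*\omega+t\eta$.

The Higgs bundle $E'$ is $\omega_t$-stable for small $t>0$. Indeed, for an invariant subsheaf $F$ with $0<\rk F<r$, the slope with respect to $\pi^*\omega$ is at most $\mu(E)-r^{-2}$, as degrees are integers. The numbers $c_1(F)\cdot\pi^*\omega^{n-1-j}\cdot\eta^j$ are bounded above independently of $F$, as $E'$ embeds in a sum of copies of a line bundle. So the strict slope inequalities persist for small $t$.

By \cite[Theorem 1]{S88}, $E'$ has a Hermitian-Yang-Mills-Higgs metric $h_t$ with respect to $\omega_t$. Let $R_t$ be the trace-free part of $\frac i{2\pi}(F_{h_t}+[\phi,\phi^*])$. The curvature identity which proves Bogomolov's inequality \cite[Proposition 3.4]{S88} gives
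\begin{equation}\label{eq:energy}
\int_{X'}|R_t|^2\,\omega_t^n\le c_n\,\Delta(E')\cdot\omega_t^{n-2}.
\end{equation}
Here endomorphisms carry the Hilbert-Schmidt norm, and $c_n$ depends only on $n$. As $t\to0$ the right side tends to $c_n\delta(E)$, because a general complete intersection surface avoids the singular locus of $E$. In particular $\delta(E)\ge0$.

Let $p'\colon P'=X'\times_XP\to X'$, and let $\gamma'$ be the pullback of $\gamma$ to $P'$. The $W_k$ define saturated invariant subsheaves $W'_k\subset p'^*E'$. They have the same degrees, since the exceptional divisors of $P'\to P$ have $\gamma'$-degree zero. Let $q_k$ be the orthogonal projection onto $W'_k$, defined where this is a subbundle. The Chern-Weil formula for subsheaves gives
$$\deg_\gamma W_k-\mu_\gamma(E)\rk W_k\le\int_{P'}\tr(q_k\,p'^*R_t)\wedge\gamma'.$$
We have used that the second fundamental form contributes a nonpositive term, and that the form $i\tr(q_k[\phi,\phi^*])$ is semipositive because $W'_k$ is invariant (cf.\ \cite[Lemma 3.2]{S88}). These are inequalities of $(1,1)$-currents, so they can be paired with the semipositive $\partial\bar\partial$-closed form $\gamma'$.

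Set $u=\sum_kk(q_k-q_{k-1})$, so that $|u|=|W|$ pointwise. Summing over $k$ and using $\tr R_t=0$, we get
$$w(W)\ge\int_{P'}\tr(u\,p'^*R_t)\wedge\gamma'\ge-|W|\int_{X'}|R_t|\;\omega_t\wedge p'_*\gamma'.$$
The form $p_*\gamma$ is smooth on $X$, so $p_*\gamma\le C_1\omega^{n-1}$ for some constant $C_1$. Hence $p'_*\gamma'=\pi^*p_*\gamma\le C_1\omega_t^{n-1}$. We apply the Cauchy-Schwarz inequality and \eqref{eq:energy}, and let $t\to0$. This proves the stable case, with the constant $C_2=C_1(c_nH^n)^{1/2}$.

In general, let $Q_j$ be the quotients of a Jordan-H\"older filtration of the Higgs sheaf $(E,\phi)$. Then $W$ induces invariant filtrations $W^j$ of the $p^*Q_j$. If $r_{jk}$ are the ranks of their quotients, additivity of rank and degree gives $|W|^2=\sum_j|W^j|^2$ and
$$w(W)=\sum_jw(W^j)+\sum_j\Bigl(\sum_kk\,r_{jk}\Bigr)\bigl(\mu_\gamma(Q_j)-\mu_\gamma(E)\bigr).$$
We have $|\sum_kk\,r_{jk}|\le(\rk Q_j)^{1/2}|W^j|$. The difference $\mu_\gamma(Q_j)-\mu_\gamma(E)$ is a fixed linear function of the primitive class $\eta_j$ of \eqref{eq:add}, so its absolute value is at most $C_3\|\eta_j\|$. Therefore
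$$w(W)\ge-\sum_j|W^j|\Bigl(C_2\,\delta(Q_j)^{1/2}+C_3(\rk Q_j)^{1/2}\|\eta_j\|\Bigr).$$
The Cauchy-Schwarz inequality and \eqref{eq:add} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Contraction with $\Ol_P(-1)\subset p^*T_X$ turns $\phi$ into a morphism
$$N\colon p^*E\to p^*E\otimes\Ol_P(1).$$
For $k\ge1$ the trace of $N^k$ extends to a section of $\Ol_P(k)$. This bundle has negative $\gamma$-degree, so the trace vanishes and $N$ is nilpotent.

Take the weight filtration of $N$ at the generic point of $P$, centred at zero, and extend it to a filtration $W$ of $p^*E$ by saturated subsheaves. Every endomorphism commuting with $N$ preserves the weight filtration, so $W$ is invariant. A Jordan block of size $d$ has weights $d-1,d-3,\dots,1-d$. Hence $r_k=r_{-k}$ and $|W|^2=2\ind\phi$.

For $k>0$ the morphism $N^k$ induces an injection
$$W_k/W_{k-1}\to(W_{-k}/W_{-k-1})\otimes\Ol_P(k)$$
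between torsion-free sheaves of the same rank. Taking determinants we find $d_k\le d_{-k}-k\,r_k$. Thus
$$w(W)=\sum_{k>0}k\,(d_k-d_{-k})\le-\sum_{k>0}k^2r_k=-\ind\phi.$$
Lemma \ref{estimate} now gives $\ind\phi\le C\,(2\ind\phi)^{1/2}\,\delta(E)^{1/2}$. This is the claim, with $\varepsilon=1/(2C^2)$.
\end{proof}

\begin{cor}
In the setting of Theorem \ref{general}, $\rk\phi_v\le\delta(E)/\varepsilon$ wherever $E$ is locally free, and $\phi^\ell=0$ as soon as $\binom{\ell+2}{3}>\delta(E)/\varepsilon$.
\end{cor}

\begin{proof}
One has $\rk\phi_v\le\ind\phi$, and a Jordan block of size $\ell+1$ has index $\binom{\ell+2}{3}$.
\end{proof}

\begin{rem}
Some hypothesis on $X$ is necessary, since a nonconstant variation of Hodge structure has $\Delta=0$ and a nonzero nilpotent Higgs field. The exponent of the index cannot be improved, as one sees by taking direct sums of copies of a Higgs sheaf with $\phi\ne0$.
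\end{rem}

Finally, let $X\subset\mathbb P^N$ be smooth of dimension $n>N/2$. By Schneider's theorem \cite{Sch}, $H^0(X,\Sym^m\Omega^1_X\otimes\Ol_X(k))=0$ for $0\le k<m$. If $\Ol_P(1)$ were pseudoeffective, then $\Ol_P(2)\otimes p^*\Ol_X(1)$ would be big, and this contradicts the vanishing. So Theorem \ref{general} holds on $X$ for every polarization. In particular it holds on smooth hypersurfaces of any degree and of dimension at least 2.

\bigskip
\end{document}
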